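# Stability of wireless chains with stealing beyond four hops

Claude

*Autonomous unpublished manuscript*

**Abstract.** A saturated source sends packets along a line of $K$ wireless hops that share a channel by carrier sensing. A hidden downstream node can steal the channel with probability $p$. Aziz, Starobinski and Thiran proved that three hops are stable when $p>0$ and that four hops are always unstable. Their simulations suggested that longer chains are unstable too. We show that this is false in general: the five-hop chain is stable, with exponential backlog tails, for every $p\ge 9/10$. We also show that it is true when stealing is moderate. For every $K\ge4$ and every $p<(\sqrt{13}-1)/6\approx0.434$, the backlog grows linearly, at a rate bounded below independently of $K$.

## 1. Introduction

Wireless mesh networks carry traffic over several short hops. Under IEEE 802.11, the nodes on a route compete for the channel without coordination. Nothing in the protocol ensures that a relay can forward packets as fast as it receives them, so a source that always has data may overload its own route.

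Whether it does so depends on a second feature of the protocol. Nodes two hops apart cannot hear each other. When both transmit, the downstream transmission destroys the upstream one, even if it started later. This is called *stealing*. Its probability $p$ is close to one without the RTS/CTS handshake and is smaller with it.

Aziz et al. (2009, 2011) introduced a Markov chain model of these effects. They proved that stealing stabilizes a three-hop chain and that no amount of stealing stabilizes a four-hop chain. On the evidence of simulations, they concluded that instability extends to longer chains. We call the resulting statement the *instability conjecture*:

> For every $K\ge4$ and every $p\in[0,1]$, the $K$-hop chain is unstable.

Can an additional hop restore stability? Our main result, Theorem 4.1, is that it can. The five-hop chain is positive recurrent for all $p\in[9/10,1]$. The conjecture therefore fails, and it fails in the regime that describes operation without RTS/CTS. In this regime three hops are stable, four are unstable, and five are stable again.

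Our second result, Theorem 5.1, proves the conjecture for chains of every length $K\ge 4$ when $p<(\sqrt{13}-1)/6$. It gives almost sure linear growth of the backlog.

Both proofs project the growth of the backlog onto a weighted direction. For stability, we let some queues be infinite and examine the long-run frequencies of the transmission patterns. These frequencies are not known explicitly. However, they obey enough linear constraints to exclude every direction of growth. All calculations are exact and can be checked by hand.

Section 2 defines the model. Section 3 gives a stability criterion in terms of overloaded systems. Section 4 applies it to five hops, and Section 5 treats chains of arbitrary length. Section 6 describes what remains open. The lemmas are proved in the Appendix.

**Related Literature**

The closest work is that of Aziz et al. (2009, 2011). Besides the three-hop and four-hop theorems, they treat longer chains without stealing ($p=0$) and propose stabilizing controls. Their four-hop proof uses a weighted sum of the first and third queues. We use such a sum in Section 4 and a related one in Section 5. We know of no earlier proof of stability or instability for $K\ge5$ and $p>0$.

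Later analytical work has concentrated on tail asymptotics for three hops (Guillemin et al. 2011, 2013, Dai and Zhao 2013). Denteneer et al. (2008) study a continuous-time chain with extra back-off. Shneer and Stolyar (2017) study random sequential channel access with external arrivals and no stealing.

The criterion in Section 3 is a version of the induced-chain method of Malyshev and Menshikov (1979); see also Fayolle et al. (1995). We prove the form that we need. Chan et al. (2010) likewise express the growth vector of an overloaded system through limiting frequencies of service vectors and test it against a weighted direction. Bounding stationary quantities through linear balance relations is a standard technique; see Kumar and Kumar (1994).

## 2. The Queueing Model

The nodes are $0,1,\dots,K$. Node $0$ is the source and is always backlogged. Node $K$ is the destination and never transmits. Relay $i\in\{1,\dots,K-1\}$ holds $X_i(t)$ packets at the start of slot $t$, and is backlogged if $X_i(t)>0$. Link $i$ leads from node $i$ to node $i+1$. Throughout, $q=1-p$.

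### 2.1 Channel Access

We state the contention rule explicitly for general $K$. In every slot, each node $i$ draws a timer $U_i$, uniform on $[0,1]$, and a coin $\xi_i\in\{0,1\}$ with $\mathbb P(\xi_i=1)=p$. All draws are independent.

The backlogged nodes are examined once each, in increasing order of their timers. When node $i$ is examined:

1. If node $i-1$ or node $i+1$ is on the air, node $i$ stays silent.
2. Otherwise, if node $i-2$ is on the air, node $i$ goes on the air if and only if $\xi_i=1$.
3. Otherwise, node $i$ goes on the air.

Link $i$ *succeeds* if, at the end of this procedure, node $i$ is on the air and node $i+2$ is not. Let $S_i(t)$ be the indicator of this event. Then
$$X_i(t+1)=X_i(t)+S_{i-1}(t)-S_i(t).\tag{2.1}$$
We write $P$ for the transition kernel of $X$ and set $s_i(x)=\mathbb E[S_i(t)\mid X(t)=x]$.

**Remark 2.1.** A transmission occupies the channel whether or not it is received. With four hops, this means that a failed transmission by node 1 still silences the source. With five hops, it also means that if nodes 0, 2 and 4 are all on the air, only link 4 succeeds. Theorem 4.1 uses this physical rule. We make no claim about a variant in which failed transmissions cause no interference.

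### 2.2 Stability

We call the chain *stable* if it has a unique stationary distribution and $X(t)$ converges to it in law from every initial state. It has *exponential tails* if, under that distribution, $\mathbb E\exp(\theta\sum_iX_i)<\infty$ for some $\theta>0$.

### 2.3 The Five-Hop Chain

The law of the set of successful links depends only on which relays are backlogged. For $K=5$, we record this as a four-bit *pattern*. For example, $1101$ means that $x_1,x_2,x_4>0$ and $x_3=0$.

**Lemma 2.1.** *For $K=5$, the set of successful links has the law in Table 1. At most one of links 2, 3 and 4 succeeds in a slot. Exactly one of them succeeds when $x_4>0$.*

**Table 1.** Sets of successful links and their probabilities. "Rest" is the remaining probability.

| Pattern | Law |
|---|---|
| 0000 | $\{0\}:1$ |
| 0001 | $\{0,4\}:1$ |
| 0010 | $\{0,3\}:1$ |
| 0011 | $\{0,3\}:\frac12,\quad\{0,4\}:\frac12$ |
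| 0100 | $\{0\}:\frac q2,\quad\{2\}:\frac{1+p}2$ |
| 0101 | $\{0,4\}:\frac q2,\quad\{2\}:\frac{q(2+p)}6,\quad\{4\}:$ rest |
| 0110 | $\{0,3\}:\frac{4-p}6,\quad\{2\}:\frac{2+p}6$ |
| 0111 | $\{0,3\}:\frac{8+q}{24},\quad\{0,4\}:\frac q4,\quad\{2\}:\frac{q(3+p)}{12},\quad\{4\}:$ rest |
| 1000 | $\{0\}:\frac12,\quad\{1\}:\frac12$ |
| 1001 | $\{0,4\}:\frac12,\quad\{1,4\}:\frac12$ |
| 1010 | $\{0,3\}:\frac12,\quad\{1\}:\frac q3,\quad\{3\}:\frac{1+2p}6$ |
| 1011 | $\{0,3\}:\frac14,\quad\{0,4\}:\frac14,\quad\{1,4\}:\frac{3-p}8,\quad\{3\}:\frac{1+p}8$ |
| 1100 | $\{0\}:\frac q3,\quad\{1\}:\frac13,\quad\{2\}:\frac{1+p}3$ |
| 1101 | $\{0,4\}:\frac q3,\quad\{1,4\}:\frac13,\quad\{2\}:\frac{q(2+p)}8,\quad\{4\}:$ rest |
| 1110 | $\{0,3\}:\frac{3-p}8,\quad\{1\}:\frac q4,\quad\{2\}:\frac{2+p}8,\quad\{3\}:\frac{1+2p}8$ |
| 1111 | $\{0,3\}:\frac{5+q}{30},\quad\{0,4\}:\frac q6,\quad\{1,4\}:\frac{5+3q}{30},\quad\{2\}:\frac{q(3+p)}{15},\quad\{3\}:\frac{1+p}{10},\quad\{4\}:$ rest |

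**Lemma 2.2.** *For $K=5$ and every $p$, the state $(0,1,0,0)$ is aperiodic and is accessible from every state.*

## 3. Dynamics in Overload

To describe a system with some very long queues, we allow those queues to be infinite. Extend the chain to the compact space $(\mathbb Z_+\cup\{\infty\})^{K-1}$, with $\infty\pm1=\infty$. An infinite queue counts as backlogged.

The pattern is a locally constant function on this space. Hence each $s_i$ is continuous, and $P$ maps continuous functions to continuous functions. For an invariant probability measure $\mu$, the average $\mu(s_i)$ is the throughput of link $i$.

For $1\le j\le K-1$, let $\mathcal M_j$ be the set of invariant probability measures $\mu$ such that
$$\mu(x_j=\infty)=1,\qquad \mu(s_j)=\mu(s_{j+1})=\dots=\mu(s_{K-1}).\tag{3.1}$$
Under such a measure, relay $j$ is saturated and the relays beyond it are in balance. For stability, it is enough that relay $j$ then sends faster than it receives.

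**Proposition 3.1.** *Suppose that some state of the original chain is aperiodic and accessible from every state. Suppose also that*
$$\mu(s_{j-1})<\mu(s_j)\qquad\text{for every }j\text{ and every }\mu\in\mathcal M_j.\tag{3.2}$$
*Then the chain is stable and has exponential tails.*

**Proof.** Each $\mathcal M_j$ is weakly compact. So there is $\varepsilon\in(0,1]$ such that $\mu(s_{j-1}-s_j)\le-\varepsilon$ for all $j$ and all $\mu\in\mathcal M_j$. Define positive weights recursively by
$$c_j=\varepsilon^{-1}\Big(2+\sum_{i<j}c_i\Big).$$
Let $L(x)=\sum_ic_ix_i$. By (2.1), its one-step drift is $f=\sum_ic_i(s_{i-1}-s_i)$.

*Step 1: average drift at infinity.* Let $\partial$ be the compact set of states with at least one infinite coordinate. It is the disjoint union of the sets
$$\partial_j=\{x:\ x_j=\infty,\ x_i<\infty\text{ for all }i>j\}.$$
The chain neither enters nor leaves any $\partial_j$. Every invariant probability measure on $\partial$ is therefore a mixture of invariant probability measures $\mu_j$ on the sets $\partial_j$.

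Start the chain from $\mu_j$ and take $i>j$. For every $M$, the variable $\min(X_i(1),M)-\min(X_i(0),M)$ has mean zero and absolute value at most one. Letting $M\to\infty$ gives $\mu_j(s_{i-1})=\mu_j(s_i)$. Thus $\mu_j\in\mathcal M_j$, and
$$\mu_j(f)\le-\varepsilon c_j+\sum_{i<j}c_i=-2.$$
Hence $\mu(f)\le-2$ for every invariant probability measure $\mu$ on $\partial$.

*Step 2: drift over a fixed horizon.* We claim that there is $T\ge1$ with
$$\sum_{t=0}^{T-1}P^tf(x)\le-T\qquad\text{for all }x\in\partial.\tag{3.3}$$
Otherwise, choose a violating state $x^{(T)}\in\partial$ for each $T$. The measures $T^{-1}\sum_{t<T}P^t(x^{(T)},\cdot)$ have a weakly convergent subsequence. Its limit is invariant, is supported on $\partial$, and gives $f$ mean at least $-1$. This contradicts Step 1.

Now let $x$ be a finite state with $x_i\ge T$ for some $i$. Relay $i$ is backlogged in slots $0,\dots,T-1$, so replacing $x_i$ by $\infty$ changes no transmission in those slots. By (3.3),
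$$\mathbb E_x[L(X(T))-L(x)]\le-T.$$

*Step 3: exponential moments.* The increment of $L$ over $T$ slots is at most $B=T\sum_ic_i$ in absolute value. Choose $\theta>0$ with $\theta B\le1$ and $\theta B^2\le T/2$, and put $V=e^{\theta L}$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
$$P^TV\le(1-\theta T/2)V+C,$$
where the constant $C$ accounts for the finitely many states with $\max_ix_i<T$. It follows that $\sup_t\mathbb E_xV(X(t))<\infty$ for every finite state $x$.

The laws of $X(t)$ are therefore tight, and a limit of their time averages is a stationary distribution under which $V$ is integrable. By Fatou's lemma, the chain almost surely visits some state infinitely often. It therefore reaches the state that is accessible from everywhere. The class of that state is the only closed class, and it is positive recurrent and aperiodic. Uniqueness and convergence follow. ∎

## 4. Stability of the Five-Hop Chain

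**Theorem 4.1.** *Let $K=5$ and $9/10\le p\le1$. Then the chain is stable and has exponential tails. In particular, the instability conjecture is false.*

The proof occupies this section. By Lemma 2.2 and Proposition 3.1, it suffices to verify (3.2) for $j=1,2,3,4$. We assume $q\le1/10$ throughout.

### 4.1 The Downstream Relays

For the last three relays, the rates in Table 1 can be compared pattern by pattern.

**Lemma 4.1.** *Condition (3.2) holds for $j=2,3,4$.*

### 4.2 The First Relay

Fix $\mu\in\mathcal M_1$. Let $\pi_{abc}$ be the $\mu$-probability of pattern $1abc$. The drift of $X_1+\frac12X_3$ is
$$\delta=s_0-s_1+\tfrac12(s_2-s_3).$$
Since $\mu(s_2)=\mu(s_3)$, we have $\mu(\delta)=\mu(s_0-s_1)$. We must show that this number is negative.

Table 1 gives the following values.

| Pattern | $\delta$ |
|---|---|
| 1000, 1001 | $0$ |
| 1010 | $-q/6$ |
| 1011 | $-q/16$ |
| 1100 | $q/6$ |
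| 1101 | $-p/3+q(2+p)/16$ |
| 1110 | $p/8$ |
| 1111 | $-11/60+q(7+p)/30$ |

**Example 1.** Take $p=1$. The only nonzero values of $\delta$ are $1/8$ at $1110$, $-1/3$ at $1101$ and $-11/60$ at $1111$. In a four-hop chain node 4 never transmits, so only the positive value occurs. With five hops, each packet sent by node 3 in pattern $1110$ makes node 4 backlogged, which produces one of the two negative values in the next slot. Node 4 then spoils the transmissions of node 2, and node 2 continues to obstruct the source.

The next lemma measures how often these patterns must occur.

**Lemma 4.2.** *For every $\mu\in\mathcal M_1$,*
$$\pi_{100}-\pi_{010}\le3\pi_{110},\tag{4.1}$$
$$\pi_{101}+\tfrac12\pi_{111}\ge\tfrac35\pi_{110},\tag{4.2}$$
$$\pi_{101}+\tfrac12\pi_{111}>0.\tag{4.3}$$

**Proof of Theorem 4.1.** Put $m=\pi_{101}+\frac12\pi_{111}$. By (4.1) and (4.2), patterns $1010$, $1100$ and $1110$ contribute to $\mu(\delta)$ the amount
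$$\frac q6(\pi_{100}-\pi_{010})+\frac p8\pi_{110}\le\Big(\frac18+\frac{3q}8\Big)\pi_{110}\le\frac{13}{80}\cdot\frac53\,m=\frac{13}{48}\,m.$$
For the two patterns that make up $m$,
$$\delta(1101)\le-\frac3{10}+\frac3{160}<-\frac7{25},\qquad \delta(1111)\le-\frac{11}{60}+\frac2{75}<-\frac7{50}.$$
They contribute at most $-\frac7{25}m$. The remaining patterns contribute at most zero. By (4.3),
$$\mu(s_0-s_1)=\mu(\delta)\le\Big(\frac{13}{48}-\frac7{25}\Big)m=-\frac{11}{1200}\,m<0.$$
This is (3.2) for $j=1$. Lemma 4.1 supplies the other cases, and Proposition 3.1 applies. ∎

## 5. Linear Growth in Chains of Any Length

We now turn to smaller stealing probabilities. Let
$$\kappa=1-p-3p^2,\qquad p_0=\frac{\sqrt{13}-1}6.$$
For $p\in[0,1]$, we have $\kappa>0$ exactly when $p<p_0$. Note that $p_0<1/2$.

**Theorem 5.1.** *Let $K\ge4$ and $0\le p<p_0$. From every initial state, almost surely,*
$$\liminf_{t\to\infty}\frac{X_1(t)+X_2(t)+X_3(t)}t\ge\frac\kappa{64}.$$
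*In particular, the chain is transient.*

### 5.1 Structural Properties

A long chain has exponentially many patterns. However, the nodes beyond node 3 affect the decisions of nodes $0,\dots,3$ only through a single random deadline.

Run the access procedure using only the backlogged nodes $i\ge4$. Set $\tau=U_4$ if node 4 goes on the air in this run, and $\tau=\infty$ otherwise. Given the state, $\tau$ is independent of the timers and coins of nodes $0,\dots,3$.

**Lemma 5.1.** *The nodes among $0,\dots,3$ that go on the air can be found by running the procedure on the backlogged nodes among $0,\dots,3$ alone, with node 3 deleted if $\tau<U_3$.*

Let $A_3$ indicate that node 3 is on the air, so that $S_3\le A_3$. Define
$$Y=S_0-qS_1-pA_3.$$
This variable depends only on which of nodes $0,\dots,3$ are on the air, so Lemma 5.1 applies to it.

**Lemma 5.2.** *Let $K\ge4$ and $p<p_0$. If $x_1>0$ and $x_3=0$, then $\mathbb E_xY\ge0$ and $s_1(x)\ge1/3$. In every other state, $\mathbb E_xY\ge\kappa/16$.*

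### 5.2 The Growth Rate

**Proof of Theorem 5.1.** Put $\gamma=3\kappa/64$ and
$$H(x)=x_1+(p+\gamma)(x_2+x_3).$$
By (2.1), the increment of $H$ in one slot is
$$S_0-qS_1-pS_3+\gamma(S_1-S_3)\ \ge\ Y+\gamma(S_1-S_3).$$
If $x_1>0$ and $x_3=0$, then $S_3=0$, and by Lemma 5.2 the mean increment is at least $\gamma/3=\kappa/64$. In every other state it is at least $\kappa/16-\gamma=\kappa/64$.

The increments are bounded. The strong law for bounded martingale differences therefore gives $\liminf_tH(X(t))/t\ge\kappa/64$ almost surely. Finally, $p+\gamma<1$, so $H(x)\le x_1+x_2+x_3$. ∎

## 6. Discussion and Conclusion

The length of a wireless chain does not determine its stability in a monotone way. With moderate stealing, every chain of four or more hops accumulates packets at a positive rate in its first three relays. With strong stealing, the fifth hop creates interference that holds back the source, and the chain is stable. The five-hop chain thus changes from transient to positive recurrent as $p$ goes from below $p_0$ to $9/10$.

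These results refute the instability conjecture, but they do not classify every pair $(K,p)$. We leave open $K=5$ with $p_0\le p<9/10$, and $K\ge6$ with $p\ge p_0$. Neither constant is claimed to be sharp. It would be particularly interesting to know whether infinitely many lengths are stable at $p=1$.

## Appendix

We write $i\prec j$ for $U_i<U_j$.

**Proof of Lemma 2.1.** Adjacent nodes are never on the air together, and link 2 fails when node 4 is on the air. So at most one of links 2, 3 and 4 succeeds. If node 4 is backlogged, it goes on the air, is silenced by node 3, or defers to node 2. In these cases link 4, 3 or 2 succeeds, respectively.

Rows $0000$, $0001$, $0010$, $0011$, $1000$ and $1001$ involve no coins and are immediate. The other rows are obtained as follows.

- *0100 and 0101.* Node 2 is silent exactly when $0\prec2$ and $\xi_2=0$, which has probability $q/2$. In $0101$, link 2 succeeds exactly when $\xi_4=0$ and either node 2 is first, or $0\prec2\prec4$ and $\xi_2=1$. This has probability $q(1/3+p/6)$.

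- *0110.* Node 2 goes on the air if it is first, or if $0\prec2\prec3$ and $\xi_2=1$. This has probability $1/3+p/6$. Otherwise the outcome is $\{0,3\}$.

- *0111.* The outcome is $\{0,3\}$ if node 3 precedes nodes 2 and 4, or if $0\prec2\prec3\prec4$ and $\xi_2=0$. It is $\{0,4\}$ if $0\prec2$, $4\prec3$ and $\xi_2=0$. It is $\{2\}$ if $\xi_4=0$ and either node 2 is first, or the order begins $0,2$ and $\xi_2=1$. The three probabilities are $1/3+q/24$, $q/4$ and $q(1/4+p/12)$. Otherwise the outcome is $\{4\}$.

- *1010.* If $0\prec1$, the outcome is $\{0,3\}$. If node 1 is first and $\xi_3=0$, it is $\{1\}$. Otherwise it is $\{3\}$.

- *1011.* If $0\prec1$, the outcomes $\{0,3\}$ and $\{0,4\}$ are equally likely. The outcome is $\{3\}$ if $1\prec0$, $3\prec4$, and either $3\prec1$ or $\xi_3=1$. This has probability $(1+p)/8$. Otherwise the outcome is $\{1,4\}$.

- *1100 and 1101.* Among nodes 0, 1 and 2, link 0 succeeds if node 0 is first and $\xi_2=0$, and link 1 succeeds if node 1 is first. Otherwise node 2 is on the air. In $1101$, link 2 succeeds exactly when $\xi_4=0$ and either node 2 is first overall, or node 0 is first overall with $2\prec4$ and $\xi_2=1$. This has probability $q(1/4+p/8)$.

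For the last two patterns, condition on the first node and average the following conditional laws.

| First node | Pattern 1110 | Pattern 1111 |
|---|---|---|
| 0 | $\{2\}:\frac p2,\ \{0,3\}:1-\frac p2$ | $\{2\}:\frac{pq}3,\ \{4\}:\frac{p^2+p}3,\ \{0,3\}:\frac{2+q}6,\ \{0,4\}:\frac q2$ |
| 1 | $\{3\}:p,\ \{1\}:q$ | $\{3\}:\frac p2,\ \{1,4\}:\frac{1+q}2$ |
| 2 | $\{2\}:1$ | $\{4\}:p,\ \{2\}:q$ |
| 3 | $\{0,3\}:\frac12,\ \{3\}:\frac12$ | $\{0,3\}:\frac12,\ \{3\}:\frac12$ |
| 4 | not backlogged | $\{4\}:\frac{1+p}3,\ \{0,4\}:\frac q3,\ \{1,4\}:\frac13$ |

∎

**Proof of Lemma 2.2.** Suppose that the nodes are examined in the order $4,3,2,1,0$ in every slot. Any finite run of such slots has positive probability, and no coin is consulted.

In this order, link $i\le3$ can succeed only if $x_{i+1}=0$. Indeed, a backlogged node $i+1$ either goes on the air or is silenced by node $i+2$, and both events prevent link $i$ from succeeding. All queues therefore remain bounded.

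The link of the furthest downstream backlogged node succeeds in every slot. Since the queues are bounded, every link succeeds infinitely often. A relay receives packets only when it is empty, so eventually all queues are at most one.

Just before a later success of link 2, relays 3 and 4 are empty. The state is then $(0,1,0,0)$ or $(1,1,0,0)$. In the second case the chain continues
$$(1,1,0,0)\to(1,0,1,0)\to(1,0,0,1)\to(0,1,0,0).$$
This proves accessibility. For aperiodicity, Table 1 gives two intersecting cycles of lengths three and four:
$$(1,0,0,1)\to(0,1,0,0)\to(0,0,1,0)\to(1,0,0,1),$$
$$(1,0,0,1)\to(2,0,0,0)\to(1,1,0,0)\to(1,0,1,0)\to(1,0,0,1).$$
∎

**Proof of Lemma 4.1.** *Case $j=4$.* When $x_4>0$, we have $s_4-s_3=1-s_2-2s_3$. This is positive if $x_3=0$. In patterns $0011$, $1011$, $0111$ and $1111$, it equals
$$0,\qquad\frac q4,\qquad\frac{4-q(4+p)}{12},\qquad\frac{4-q(1+p)}{15}.$$
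It is thus always nonnegative, and it is positive outside $0011$ and $1011$. From either of these two patterns, relay 2 becomes backlogged within two slots with positive probability. No invariant measure is concentrated on them, so $\mu(s_4-s_3)>0$.

*Case $j=3$.* When $x_3>0$ and $x_2=0$, we have $s_3-s_2=s_3>0$. In patterns $0110$, $1110$, $0111$ and $1111$, the difference $s_3-s_2$ equals
$$\frac q3,\qquad\frac14,\qquad\frac{8-q(5+2p)}{24},\qquad\frac{11-2q(4+p)}{30}.$$
It is always nonnegative, and it is positive outside $0110$. The chain leaves that pattern with positive probability, so $\mu(s_3-s_2)>0$.

*Case $j=2$.* Let $g=3s_2+2s_4-5s_1$. By (3.1), $\mu(g)=5\mu(s_2-s_1)$. If $x_2>0$ and $x_1=0$, then $s_1=0$ and $s_2+s_4>0$, so $g>0$. In the other four patterns with $x_2>0$,
$$g(1100)=p-\frac23,\qquad g(1101)\ge2-\frac53,\qquad g(1110)=\frac{3(2+p)}8-\frac{5q}4,$$
$$g(1111)\ge2(1-s_3)-5s_1=\frac{13-11q}{30}.$$
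All four values are positive. ∎

**Proof of Lemma 4.2.** Run the chain from $\mu$. Relay 1 is then always backlogged.

*Inequality (4.1).* From pattern $1100$, outcome $\{1\}$ followed by outcome $\{2\}$ leads to pattern $1110$. Outcome $\{2\}$ alone leads to $1010$ or $1110$. Invariance gives
$$\pi_{110}\ge\frac{1+p}9\pi_{100},\qquad\pi_{010}+\pi_{110}\ge\frac{1+p}3\pi_{100}.\tag{A.1}$$
Hence
$$\pi_{100}-\pi_{010}\le\frac{2-p}3\pi_{100}+\pi_{110}\le\Big(\frac{3(2-p)}{1+p}+1\Big)\pi_{110}\le\frac{52}{19}\pi_{110}\le3\pi_{110}.$$

*Inequality (4.2).* Let $E=\{x_2>0,\ x_4>0\}$ and $E'=\{x_2>0,\ x_4\ge2\}$. Then $\mu(E)=\pi_{101}+\pi_{111}$. By Lemma 2.1, the following three events are disjoint, and each puts the next state in $E$.

1. The pattern is $1110$ and link 3 succeeds. The probability is $\frac{4+p}8\pi_{110}\ge\frac35\pi_{110}$.
2. The pattern is $1111$ and link 3 succeeds. The probability is $\frac{11-2q}{30}\pi_{111}\ge\frac13\pi_{111}$.
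3. The state is in $E'$ and link 4 succeeds. The probability is at least $\frac35\mu(E')$, because
$$s_4(1101)=1-\frac{q(2+p)}8\ge\frac35,\qquad s_4(1111)=\frac{19-2q(2+p)}{30}\ge\frac35.$$

The second event puts the next state in $E'$, so $\mu(E')\ge\frac13\pi_{111}$. Adding the three probabilities gives
$$\pi_{101}+\pi_{111}\ge\frac35\pi_{110}+\Big(\frac13+\frac15\Big)\pi_{111}.$$
Since $\frac13+\frac15>\frac12$, this implies (4.2).

*Inequality (4.3).* Suppose that $\pi_{101}=\pi_{111}=0$. Then $\pi_{110}=0$ by (4.2), and $\pi_{100}=0$ by (A.1). Thus $x_2=0$ almost surely and $\mu(s_2)=0$. By (3.1), $\mu(s_1)=\mu(s_3)=0$. But $s_1+s_3>0$ in each of the patterns $1000$, $1001$, $1010$ and $1011$, a contradiction. ∎

**Proof of Lemma 5.1.** The decisions of nodes 0, 1 and 2 consult only nodes numbered at most 3. It is therefore enough to compare the decision of node 3 in the two procedures.

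If node 2 is on the air before time $U_3$, node 3 is silent in both. Otherwise, nodes 2 and 3 are both off the air before $U_3$. Until that time, the nodes $i\ge4$ behave exactly as in the run that defines $\tau$. Node 4 therefore silences node 3 exactly when $\tau<U_3$. If it does not, node 3 makes the same decision in both procedures. ∎

**Proof of Lemma 5.2.** *Case $x_1=0$.* Here $S_1=0$ and node 0 is on the air. If node 3 is on the air, then node 2 is not, so $S_0=1$. Thus $Y\ge qS_0$. Link 0 succeeds whenever $0\prec2$ and $\xi_2=0$. Hence $\mathbb EY\ge q^2/2\ge1/8\ge\kappa/16$.

*Case $x_1>0$, $x_3=0$.* If $x_2=0$, then $s_0=s_1=1/2$ and $\mathbb EY=p/2$. If $x_2>0$, then $s_0=q/3$, $s_1=1/3$ and $\mathbb EY=0$.

For the two remaining cases, apply Lemma 5.1 and condition on $U_3=u$. Node 3 is retained with probability $\varphi(u)=\mathbb P(\tau>u)$, independently of the draws of nodes 0, 1 and 2 and of $\xi_3$. The function $\varphi$ is nonincreasing, and $\varphi(u)\ge1-u$. When node 3 is deleted, the conditional mean of $Y$ is the one found in the preceding case.

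*Case $x_1,x_3>0$, $x_2=0$.* Suppose that node 3 is retained. The conditional mean of $Y$ is

- $\frac12-p$ if node 3 is first among nodes 0, 1 and 3;
- $q$ if node 0 is first;
- $-(p^2+q^2)$ if node 1 is first.

The last two events are equally likely, and $q-p^2-q^2=p(1-2p)\ge0$. Therefore
$$\mathbb EY\ge\Big(\frac12-p\Big)\int_0^1\varphi(u)(1-u)^2\,du\ge\frac{1-2p}8\ge\frac\kappa{16}.$$
The last inequality is equivalent to $1-3p+3p^2\ge0$, which always holds.

*Case $x_1,x_2,x_3>0$.* Suppose that node 3 is retained and that exactly $j$ of nodes 0, 1 and 2 precede it. The relative order of these three nodes is still uniform. Let $y_j$ be the conditional mean of $Y$. Then $y_0=\frac12-p$. For $j\ge1$, there are three equally likely possibilities:

- If node 2 is first, then $Y=0$.
- If node 1 is first, the mean of $Y$ is $-(p^2+q^2)$.
- If node 0 is first, then $Y=q$ unless $2\prec3$ and $\xi_2=1$, in which case $Y=0$. The exception has probability $p(j-1)/2$.

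It follows that
$$y_j=\frac{p(1-2p)}3-\frac{pq(j-1)}6,\qquad j=1,2,3.$$
Since $p<1/2$, we have $y_0\ge y_1\ge y_2\ge y_3$. Their sum is $\kappa/2$.

Given $U_3=u$, the number $j$ is binomial with parameters $3$ and $u$. So the function
$$\psi(u)=\sum_{j=0}^3\binom3ju^j(1-u)^{3-j}y_j$$
is nonincreasing, and $\int_0^1\psi=\frac14\sum_jy_j=\kappa/8$. The conditional mean of $Y$ is zero when node 3 is deleted. Chebyshev's integral inequality for two nonincreasing functions now gives
$$\mathbb EY=\int_0^1\varphi\psi\ge\Big(\int_0^1\varphi\Big)\Big(\int_0^1\psi\Big)\ge\frac12\cdot\frac\kappa8=\frac\kappa{16}.$$
∎
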